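\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tE}{\widetilde E}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Deciding the Value 1 Problem in Half-Blind Stochastic Games
with Mixed Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic reachability games between a blind maximizer and a perfectly
informed minimizer, both of whom may randomize. Kelmendi and Gimbert decided a
pure-strategy version of the value $1$ problem for leaktight games. They left the
problem with mixed strategies open, and conjectured that finite memory suffices
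for the minimizer in these games. We show that for leaktight games the problem is
undecidable and the conjecture is false. We then strengthen the leaktight
condition to account for actions played with vanishing probability. The resulting
class contains all leaktight automata and all absorbing, hierarchical and ergodic
half-blind games. In this class the value $1$ problem is decidable, the value is
computable to any precision, and the minimizer has near-optimal finite-memory
strategies.
\end{abstract}

\tableofcontents

\section{Introduction}

A controller that cannot see the state of its system, and that faces a hostile
environment, is playing a stochastic game with partial observation. The value of
the game is the probability of success that it can guarantee. Even without an
opponent and without any observation, that is, for probabilistic automata, the
value cannot be approximated~\cite{MHC03} and it is undecidable whether it equals
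$1$~\cite{GO10}. One therefore looks for structural conditions that restore
decidability. For the value $1$ problem of probabilistic automata, the leaktight
condition~\cite{FGO12,FGKO15} unified the conditions known before it.

Kelmendi and Gimbert~\cite{KG16} carried this condition over to \emph{half-blind}
games, where a blind maximizer faces a minimizer who sees everything. Their
algorithm decides whether the maximizer can guarantee probabilities arbitrarily
close to $1$ with \emph{pure} strategies. This is not the value of the game. A
blind player needs to randomize, and there are games of value $1$ in which pure
strategies guarantee nothing. Their paper ends with two questions. Can the
decidability result be extended to mixed strategies? And is it true, as they
conjecture, that in leaktight games the minimizer loses nothing by using finite
memory?

\textbf{Our results.} We answer both questions. For leaktight games as defined
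in~\cite{KG16} the answers are negative. The value $1$ problem is undecidable and
the value cannot be approximated (Theorem~\ref{thm:undec}). There is also a
leaktight game with seven states in which finite memory, even private and
randomized, is not near-optimal (Theorem~\ref{thm:memory}).

The reason is that a randomizing minimizer can create leaks herself, by playing an
action with a tiny probability. We call this a \emph{tremble}. Forbidding all
leaks caused by trembles would exclude even the simplest games in which mixing
matters. It turns out that only trembles inside end components need to be taken
into account. This gives the class of \emph{tremble-leaktight} games, for which
both questions have positive answers (Theorem~\ref{thm:main}). The value $1$
problem is decidable and the conjecture holds. Moreover the value, and
near-optimal strategies for both players, can be computed to any precision.

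\textbf{Comparison with previous work.} The results of~\cite{FGO12,FGKO15,KG16}
are qualitative and concern pure strategies. Approximation algorithms are known
for discounted one-sided games~\cite{HBKK}, for ergodic and Doeblin games in which
both players have the same information~\cite{CLSZa,CLSZb}, and for
posterior-deterministic POMDPs, which have a single player~\cite{FGKPV}. Our games
are undiscounted, have asymmetric information, and need not forget their past. We
know of no earlier decidable class for the mixed value $1$ problem that contains
the leaktight automata and has a nontrivial opponent.

We borrow several tools. The extended Markov monoid and the lower bound in
Lemma~\ref{lem:summary} come from~\cite{FGO12}, and decomposition trees
from~\cite{Sim94,Col13,KG16}. The last step of the value $1$ algorithm is
Boja\'nczyk's reduction of limitedness to an $\omega$-regular game~\cite{Boj15}.
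Theorem~\ref{thm:undec} is an application of the ``randomness for free''
construction of~\cite{CDGH15}. The main new step is Theorem~\ref{thm:finite},
which turns an optimal strategy with arbitrarily small probabilities into a finite
automaton, although the rounding errors are repeated an unbounded number of times.

\textbf{Outline of the paper.} Section~\ref{sec:games} defines the games, and
Section~\ref{sec:leaks} defines the class and states the main theorem.
Section~\ref{sec:trees} uses decomposition trees to approximate long products of
matrices. Section~\ref{sec:finite} constructs finite-state strategies, and
Section~\ref{sec:algo} derives the algorithms. Section~\ref{sec:negative} contains
the two negative results.

\section{Half-Blind Games and the Value 1 Problem}\label{sec:games}

We write $\Delta(X)$ for the set of distributions on $X$, seen as row vectors. The
norm of a vector is its $\ell_1$ norm, and the norm of a matrix is the largest
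norm of its rows. For stochastic matrices,
$\|N_1\cdots N_k-N'_1\cdots N'_k\|\le\sum_j\|N_j-N'_j\|$.

A \emph{half-blind game} is a tuple $G=(S,A,B,p,s_0,F)$. The sets $S$ of states,
$A$ of letters and $B$ of actions are finite, $s_0\in S$ is the initial state,
$F\subseteq S$ is the set of final states, and $p:S\times A\times B\to\Delta(S)$
has rational values. In each round the maximizer chooses a letter $a$ and the
minimizer simultaneously chooses an action $b$. The state then moves from $s$
according to $p(s,a,b)$.

The maximizer observes nothing, so his pure strategies are words $w\in A^*$ and
his mixed strategies are distributions $\sigma$ on $A^*$. He wins if the state is
final when his word ends. A strategy $\tau$ of the minimizer maps the history of
all past states, letters and actions, together with the current state, to a
distribution on $B$. We write $\PP^{\sigma,\tau}(F)$ for the probability that the
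maximizer wins.

The games of~\cite{KG16} are turn-based. They are the special case where the play
alternates between states in which $p$ ignores $b$ and states in which $p$ ignores
$a$. Conversely, every game has a \emph{turn-based presentation}. From $s$ the
minimizer moves to the pair $(s,b)$, where actions with the same effect at $s$ are
identified. From $(s,b)$ the letter $a$ leads to $p(s,a,b)$. The pair $(s,b)$ is
final if $s$ is, and a fresh initial state leads to $s_0$. This changes none of
the values defined below. We prove the positive results for simultaneous moves,
and check the counterexamples in both presentations.

\subsection{The Value 1 Problem}

A strategy of the minimizer has \emph{finite memory} if it uses a finite set $Q$
of memory states as follows. The action is drawn from a distribution depending on
the current state and memory. The next memory is drawn from a distribution
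depending on the current memory and on everything that happened in the round. Let
\[
 \val=\sup_{\sigma}\inf_{\tau}\PP^{\sigma,\tau}(F),\qquad
 \val^f=\inf_{\tau\text{ with finite memory}}\ \sup_{w}\PP^{w,\tau}(F).
\]
Clearly $\val\le\val^f$. The conjecture of~\cite{KG16} is that equality holds in
leaktight games.

\begin{problem}[Value $1$]
Given a half-blind game, is $\val=1$?
\end{problem}

\subsection{Playing on Distributions}

A \emph{decision} is a map $d:S\to\Delta(B)$. It is \emph{pure} if every $d(s)$ is
a point mass. A \emph{move} is a pair $x=(a,d)$ of a letter and a decision. Its
matrix is
\[
 M_{a,d}(s,t)=\sum_{b}d(s)(b)\,p(s,a,b)(t).
\]
For a sequence of moves $u$, we write $M_u$ for the product of their matrices. Let
$\delta_0$ be the point mass on $s_0$. Let $\val_n$ be the value of the finite game
in which the maximizer's words have length at most $n$. It can be computed by
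linear programming. The following description of the value is standard; see
\cite{HBKK} for the discounted case.

\begin{lemma}\label{lem:dist}
We have $\val=\lim_n\val_n=\inf_\tau\sup_w\PP^{w,\tau}(F)$. There is a continuous
function $V$ on $\Delta(S)$ with $V(\delta_0)=\val$ such that, for every $\delta$,
we have $\delta(F)\le V(\delta)$ and some decision $d$ satisfies
$V(\delta M_{a,d})\le V(\delta)$ for all letters $a$.
\end{lemma}
\begin{proof}
Let $V_0(\delta)=\delta(F)$ and
$V_{n+1}(\delta)=\max\{\delta(F),\min_d\max_aV_n(\delta M_{a,d})\}$. These
functions are $1$-Lipschitz and nondecreasing in $n$. Let $V$ be their limit.
Given $\delta$, let $d_n$ attain the minimum in $V_{n+1}(\delta)$ and let $d$ be a
limit point of the $d_n$. For $m\le n$ we have
$V_m(\delta M_{a,d_n})\le V(\delta)$, hence $V(\delta M_{a,d})\le V(\delta)$. By
tracking the distribution of the state and playing these decisions, the minimizer
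holds every word to $V(\delta_0)$.

Conversely, fix $\tau$ and let $\delta_w$ be the distribution of the state after
$w$. Then $\delta_{wa}=\delta_wM_{a,d_w}$, where $d_w(s)$ is the conditional law of
the next action given that the state is $s$. Since $d_w$ does not depend on $a$,
some word of length at most $n$ wins with probability at least $V_n(\delta_0)$. By
the minimax theorem,
$V_n(\delta_0)\le\val_n\le\val\le\inf_\tau\sup_w\PP^{w,\tau}(F)\le V(\delta_0)$.
\end{proof}

\subsection{Two Examples}\label{sec:examples}

The first example is hide-or-run~\cite{AHK07}. There is one state $h$ besides a
final sink $\top$ and a nonfinal sink $\bot$. The maximizer hides or runs, and the
minimizer waits or throws. The pair (hide, wait) stays in $h$, the pair (run,
throw) leads to $\bot$, and the other two pairs lead to $\top$. Every word can be
defeated with probability $1$. However, running at a time chosen uniformly among
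the first $n$ rounds guarantees $1-1/n$, so $\val=1$.

The second example has states $0$, $y$ and a sink, and letters $a$ and $t$. Under
$a$, the minimizer chooses in state $0$ whether to stay or to step aside to $y$,
and $y$ returns to $0$. Under $t$, state $0$ stays and $y$ falls into the sink. If
the minimizer steps aside with a tiny probability, then each repetition of $at$
moves a tiny mass from $0$ to the sink. This is a leak, and no sequence of pure
decisions displays it.

The minimizer can also tremble in hide-or-run, by throwing with a tiny
probability. The difference is that a throw cannot be undone, whereas stepping
aside can.

\section{Leaks and Trembles}\label{sec:leaks}

\subsection{The Extended Markov Monoid}

We work with pairs $(U,\tU)$ of Boolean $S\times S$ matrices such that $U\le\tU$
and $U$ has no zero row. Intuitively, $\tU$ records the transitions that are
possible and $U$ those whose probability is not negligible. Pairs are multiplied
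componentwise.

Let $e=(E,\tE)$ be idempotent. A state $r$ is \emph{recurrent} if $E(r,t)=1$
implies $E(t,r)=1$ for all $t$. Every state has an $E$-edge to a recurrent state,
and $E(r,r)=1$ for recurrent $r$. The \emph{iteration} of $e$ is
$e^\#=(E^\#,\tE)$, where $E^\#$ keeps the edges of $E$ that end in recurrent
states. The idempotent $e$ is a \emph{leak} if there are recurrent states $r,r'$
with $\tE(r,r')=1$ and $E(r,r')=0$. The monoid \emph{generated} by a set of pairs
is its closure, together with the identity, under product and iteration.

Let $[a,d]$ be the Boolean matrix of the positive entries of $M_{a,d}$. The
\emph{extended Markov monoid} is generated by the pairs $([a,\alpha],[a,\alpha])$
with $\alpha$ pure. The game is \emph{leaktight} if this monoid contains no
leak.\footnote{For turn-based games, \cite{KG16} indexes the matrices by the
maximizer's states and asks that no element of the extended belief monoid contain
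a leak. Those elements are subsets of the extended Markov monoid, so a game whose
extended Markov monoid has no leak is leaktight in that sense.}

\subsection{The Tremble Monoid}

An \emph{end component} is a nonempty set $C$ of triples $(s,a,b)$ such that every
possible successor of a triple in $C$ is the source of a triple in $C$, and the
graph of these transitions is strongly connected. A triple is \emph{reversible} if
it belongs to some end component. This can be checked in polynomial time.

\begin{lemma}\label{lem:potential}
There is a function $\Phi:S\to\mathbb R$ such that
$\sum_tp(s,a,b)(t)\Phi(t)\le\Phi(s)$ for all triples $(s,a,b)$, with strict
inequality for the irreversible ones.
\end{lemma}
\begin{proof}
View $G$ as a Markov decision process in which one fully informed player chooses
both $a$ and $b$. Let $\Phi(s)$ be the largest expected number of irreversible
triples played from $s$. It is finite: merging each maximal end component into one
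state and deleting the reversible triples leaves a process without end components,
which terminates in bounded expected time~\cite{dA97}. The inequalities follow by
conditioning on the first round.
\end{proof}

\begin{definition}[Tame moves]
A move $(a,d)$ is \emph{tame} if, for every state $s$, either $d(s)$ is a point
mass or $(s,a,b)$ is reversible for all $b$ in the support of $d(s)$. A
\emph{type} of this move is a pair $([a,\alpha],[a,d])$, where the pure decision
$\alpha$ chooses at each $s$ an action of maximal probability under $d(s)$.
\end{definition}

\begin{definition}[Tremble-leaktight games]
The \emph{tremble monoid} $\T$ is generated by the types of all tame moves. The
game is \emph{tremble-leaktight} if $\T$ contains no leak.
\end{definition}

The monoid $\T$ is finite and computable, so membership in the class is decidable.
Pure moves are tame, so tremble-leaktight games are leaktight. The first example
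of Section~\ref{sec:examples} is tremble-leaktight and the second is not.

\begin{theorem}\label{thm:main}
For tremble-leaktight half-blind games:
\begin{enumerate}
\item $\val=\val^f$;
\item given a rational $\varepsilon>0$, one can compute $\val$ up to
  $\varepsilon$, together with $\varepsilon$-optimal strategies for both players;
\item the value $1$ problem is decidable.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections~\ref{sec:finite}, \ref{sec:approx}
and~\ref{sec:one}. We first give some members of the class.

\begin{lemma}\label{lem:examples}
A game is tremble-leaktight in each of the following cases.
\begin{enumerate}
\item It is leaktight, and for each $s$ and $a$ the distributions $p(s,a,b)$ with
  $(s,a,b)$ reversible all have the same support.
\item It is \emph{hierarchical}: states have ranks that never increase along
  transitions, and for each $s$ and $a$ the actions $b$ together can lead to at
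  most one state of the same rank as $s$.
\item It is \emph{ergodic}: for some $k$, under every sequence of $k$ pure moves,
  any two states have a common possible successor.
\end{enumerate}
\end{lemma}

The first case covers leaktight automata, also when an adversary picks the
probabilities in each round from polytopes of distributions with fixed support. It
also covers leaktight games where the minimizer only decides when and how to leave
end components. The second case extends the hierarchical automata of~\cite{CSV11}.
It covers absorbing games, in which all states but one are sinks.

\begin{proof}
In case 1, $\T$ is the extended Markov monoid.

In case 2, reversible triples preserve the rank, so by case 1 it suffices to show
that the game is leaktight. For every element $(U,\tU)$ and state $s$, one of two
things holds. Either row $s$ of $U$ and row $s$ of $\tU$ both consist of the same
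single state, of the same rank as $s$, or $U$ has an edge from $s$ to a lower
rank. Indeed this holds for the generators and is preserved by product and
iteration. A recurrent state must satisfy the first alternative, so there is no
leak.

In case 3, the property that any two rows of $U$ intersect is preserved by
iteration and by multiplication on either side. It holds for every idempotent
nonempty product of generators, which equals its own $k$-th power. Hence it holds
for every idempotent other than the identity. Such an idempotent has a single
class of recurrent states, so it is not a leak.
\end{proof}

\section{Decomposition Trees}\label{sec:trees}

Let $\M$ be a monoid of pairs that is closed under iteration and contains no leak.
A \emph{decomposition tree} of a word $e_1\cdots e_m$ over $\M$ is an ordered tree
whose nodes have types in $\M$, with the following properties. The leaves have
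types $e_1,\dots,e_m$ from left to right. Each inner node is of one of two kinds:
\begin{itemize}
\item a \emph{product node} has at most three children, and its type is the
  product of their types;
\item an \emph{iteration node} has at least four children, all of the same
  idempotent type $e$, and its type is $e^\#$.
\end{itemize}
We use the following form of Simon's theorem. It is the case $k=4$ of the theorem
on $k$-decomposition trees in~\cite[Section~4]{KG16}. It only requires that $e^\#$
be idempotent and that $(e^\#)^\#=ee^\#=e^\#e=e^\#$, which holds for pairs.

\begin{theorem}[\cite{Sim94,Col13,KG16}]\label{thm:simon}
Every nonempty word over $\M$ has a decomposition tree of height at most
$H=3|\M|^2$.
\end{theorem}

All trees below have height at most $H$. For each $h$ and $e$, the words that have
a tree of height at most $h$ and root type $e$ form an effectively regular
language. Indeed, by induction on $h$, this language is built from letters by
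unions, concatenations and the operation $L\mapsto L^4L^*$.

\subsection{Summaries}

We show that a product of arbitrarily many matrices is close to a product of
boundedly many. A stochastic matrix $N$ is a \emph{$\mu$-instance} of $(U,\tU)$,
for $0<\mu\le1$, if $N(s,t)\ge\mu$ whenever $U(s,t)=1$, and $N(s,t)=0$ whenever
$\tU(s,t)=0$. For each idempotent $e=(E,\tE)$, fix a stochastic $0/1$ matrix
$\Pi_e$ that sends each state $s$ to some $r$ with $E^\#(s,r)=1$.

\begin{lemma}\label{lem:idem}
Let $N_1,\dots,N_k$ be $\mu$-instances of an idempotent $e\in\M$, with $k\ge2$.
Then $N_1\cdots N_k$ is a $\mu^2$-instance of $e^\#$. If $k\ge2\ell$ then
\[
 \|N_1\cdots N_k-N_1\cdots N_\ell\,\Pi_e\,N_{k-\ell+1}\cdots N_k\|
 \le4(1-\mu)^\ell .
\]
\end{lemma}
\begin{proof}
Let $e=(E,\tE)$. For a recurrent state $r$ let $D_r=\{t:\tE(r,t)=1\}$. This set
contains $r$, and neither the $N_j$ nor $\Pi_e$ can leave it. We claim that
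$E(t,r)=1$ for all $t\in D_r$. Choose a recurrent $r'$ with $E(t,r')=1$. Then
$\tE(r,r')=1$, and since $e$ is not a leak, $E(r,r')=1$. As $r$ is recurrent,
$E(r',r)=1$, which proves the claim. Therefore $N_j(t,r)\ge\mu$ for all $t\in D_r$.

Suppose $E^\#(s,r)=1$. The first factor leads from $s$ to $r$ with probability at
least $\mu$. The middle factors stay in $D_r$, and the last factor returns to $r$
with probability at least $\mu$. The support of the product lies in $\tE^k=\tE$.
This proves the first statement.

Let $D$ be the union of the sets $D_r$. From any state, each factor enters $D$ with
probability at least $\mu$. So after $\ell$ factors the mass outside $D$ is at most
$(1-\mu)^\ell$. Next, each factor sends all states of $D_r$ to the common state $r$
with probability at least $\mu$. So the rows of $N_{k-\ell+1}\cdots N_k$ indexed by
$D_r$ are pairwise within $2(1-\mu)^\ell$. Both $\Pi_e$ and the middle factors that
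it replaces keep $D_r$ invariant. The mass in $D$ and the mass outside $D$ thus
each contribute at most $2(1-\mu)^\ell$ to the difference.
\end{proof}

Fix $\ell\ge1$. We \emph{prune} a decomposition tree as follows. At each iteration
node with at least $2\ell+4$ children, of type $e$, we keep the first $\ell$ and
the last $\ell$ children. We replace the others by a single leaf, called a
\emph{gap} and labeled by $e$. The factor replaced by this gap has a tree of root
type $e^\#$, since it consists of at least four children of type $e$. A pruned tree
has at most $n_\ell=(2\ell+3)^H$ leaves.

Suppose that a matrix is attached to each original leaf. The \emph{summary} is the
product, from left to right, of the matrices at the leaves of the pruned tree,
where a gap labeled $e$ contributes $\Pi_e$. Put
\[
 \mu^*=\mu^{3^H},\qquad \theta_\mu(\ell)=4Hn_\ell(1-\mu^*)^\ell .
\]
Note that $\theta_\mu(\ell)\to0$ as $\ell\to\infty$.

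\begin{lemma}\label{lem:summary}
Let $N_j$ be a $\mu$-instance of $e_j\in\M$ for $1\le j\le m$, and fix a tree of
$e_1\cdots e_m$. Then $N_1\cdots N_m$ is a $\mu^*$-instance of the root type, and
it is within $\theta_\mu(\ell)$ of the summary.
\end{lemma}
\begin{proof}
By induction and Lemma~\ref{lem:idem}, the product below a node of height $h$ is a
$\mu^{3^h}$-instance of its type. Let $\eta_h$ be the largest distance between this
product and its summary, over nodes of height at most $h$. Then $\eta_0=0$. At an
inner node we first insert the gap, if there is one, by Lemma~\ref{lem:idem}, and
then summarize the remaining children. This gives
$\eta_h\le4(1-\mu^*)^\ell+(2\ell+3)\eta_{h-1}$, hence
$\eta_H\le\theta_\mu(\ell)$.
\end{proof}

\begin{lemma}\label{lem:stable}
For all $\mu,\varepsilon>0$ there is $\xi>0$ with the following property. If $N_j$
and $N'_j$ are $\mu$-instances of the same $e_j\in\M$ and $\|N_j-N'_j\|\le\xi$ for
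$1\le j\le m$, then $\|N_1\cdots N_m-N'_1\cdots N'_m\|\le\varepsilon$, whatever $m$
is.
\end{lemma}
\begin{proof}
Use the same tree for both products. Their distance is at most
$2\theta_\mu(\ell)+n_\ell\xi$. Choose $\ell$ first and then $\xi$.
\end{proof}

\subsection{Twins}

From here to the end of Section~\ref{sec:algo}, the game is tremble-leaktight and
$\M=\T$. Let $\nu$ be its least positive transition probability, and put
$\mu_0=\nu/|B|$ and $\mu_1=\mu_0^*$. The matrix of a tame move is a
$\mu_0$-instance of each of its types, however small its other probabilities are.

Two stochastic matrices are \emph{$\xi$-twins} if they are within $\xi$ of each
other and are $\mu_1$-instances of a common element of $\T$. The constant $\mu_1$
does not depend on $\xi$. The next two lemmata say that a finite automaton can
recognize twins, and that twins can be exchanged any number of times.

\begin{lemma}\label{lem:regular}
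For every $\xi>0$ there is a congruence $\approx$ of finite index on sequences of
tame moves such that $M_u$ and $M_{u'}$ are $\xi$-twins whenever $u\approx u'$. A
bound on the index can be computed from a rational $\xi$.
\end{lemma}
\begin{proof}
Choose $\ell$ with $\theta_{\mu_0}(\ell)\le\xi/4$, and assign to each tame move one
of its types. Using a grid on matrices, partition the tame moves into finitely many
\emph{cells}, so that moves in one cell have the same type and matrices within
$\xi/(2n_\ell)$. Label the leaves of trees by cells. There are finitely many pruned
trees $T$.

Let $L_T$ be the set of words of cells that have a tree whose pruning is $T$. It is
a concatenation of one language for each leaf of $T$. An ordinary leaf contributes
its cell. A gap labeled $e$ at depth $j$ contributes $L^4L^*$, where $L$ is the set
of words with a tree of root type $e$ and height at most $H-j$. So $L_T$ is
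effectively regular.

Let $\approx$ be the intersection of the syntactic congruences of the $L_T$, with
the empty sequence in a class of its own. By Theorem~\ref{thm:simon}, nonempty
equivalent sequences lie in a common $L_T$. Their summaries are then within
$\xi/2$, and Lemma~\ref{lem:summary} shows that their matrices are $\xi$-twins. The
identity matrix is its own twin.
\end{proof}

\begin{lemma}\label{lem:blocks}
For every $\varepsilon>0$ there is $\xi>0$ with the following property. If $N_j$
and $N'_j$ are $\xi$-twins for $0\le j\le m$, and $x_1,\dots,x_m$ are arbitrary
moves, tame or not, then
\[
 \|N_0M_{x_1}N_1\cdots M_{x_m}N_m-N'_0M_{x_1}N'_1\cdots M_{x_m}N'_m\|
 \le\varepsilon .
\]
\end{lemma}
\begin{proof}
Take $\xi$ from Lemma~\ref{lem:stable} with $\mu=\mu_1$. If all $x_j$ are pure then
they are tame, and that lemma applies. In general $M_{a,d}$ is the expectation of
$M_{a,\alpha}$, where the pure decision $\alpha$ is obtained by drawing $\alpha(s)$
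from $d(s)$ for each $s$. Draw pure moves in this way, independently for each $j$.
The difference in the statement is the expectation of the corresponding difference
for pure moves, so its norm is at most $\varepsilon$.
\end{proof}

\section{Finite-State Strategies for the Minimizer}\label{sec:finite}

A \emph{finite-state strategy} is a complete deterministic finite automaton over
$A$, with a decision attached to each of its states. In each round the minimizer
plays the decision attached to the state reached on the previous letters. Against a
word $w$, such a strategy $\tau$ generates a sequence of moves, whose matrix we
denote by $M_{\tau,w}$. The strategy is \emph{layered} if the number of non-tame
moves in these sequences is bounded.

\begin{theorem}\label{thm:finite}
For every $\varepsilon>0$ there is a layered finite-state strategy $\tau$, with
rational decisions, such that $\PP^{w,\tau}(F)\le\val+\varepsilon$ for all words
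$w$.
\end{theorem}

This implies the first part of Theorem~\ref{thm:main}. The idea of the proof is the
following. As long as only reversible triples are played, the minimizer replaces
the true history by one of finitely many representatives. This exchanges a matrix
for a twin. By Lemma~\ref{lem:blocks} all these exchanges together cost little, so
we regard them as free. When an irreversible triple is played, $\Phi$ decreases.
The decrease can be arbitrarily small, so we cannot count such rounds. Instead we
consider a worst distribution with minimal $\Phi$, and derive a contradiction.

\begin{proof}
Take $\xi$ from Lemma~\ref{lem:blocks} for $\varepsilon/3$, and $\approx$ from
Lemma~\ref{lem:regular} for this $\xi$.

\emph{Shadows.} Let $\tau$ be a layered finite-state strategy and $w$ a word. Write
the generated sequence, in any way, as $u_0x_1u_1\cdots x_mu_m$, where the $x_j$
are moves and the $u_j$ are possibly empty sequences of tame moves. Choose a
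$\xi$-twin $N_j$ of each $M_{u_j}$. We call $N_0M_{x_1}N_1\cdots M_{x_m}N_m$ a
\emph{shadow} of $(\tau,w)$. The matrix $M_{\tau,w}$ is itself a shadow, and by
Lemma~\ref{lem:blocks} every shadow is within $\varepsilon/3$ of it. Define
\[
 W(\delta)=\inf_{\tau\text{ layered}}\ \sup_{w}\
 \inf_{N\text{ shadow of }(\tau,w)}(\delta N)(F).
\]
Shadows do not depend on $\delta$, so $W$ is $1$-Lipschitz. We will show that
$W(\delta_0)\le\val$.

\emph{An extremal distribution.} Let $K=\{\gamma:V(\gamma)\le\val\}$. This is a
compact set containing $\delta_0$. By Lemma~\ref{lem:dist}, for each $\gamma\in K$
we can fix a decision $d_\gamma$ with $\gamma M_{a,d_\gamma}\in K$ for all $a$. We
may take $d_\gamma(s)$ to be a point mass whenever $\gamma(s)=0$.

Call a letter $a$ \emph{quiet} at $\gamma$ if $(s,a,b)$ is reversible whenever
$\gamma(s)\,d_\gamma(s)(b)>0$. In that case the move $(a,d_\gamma)$ is tame. Extend
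$\Phi$ linearly to distributions. By Lemma~\ref{lem:potential},
\begin{equation}\label{eq:phi}
 \Phi(\gamma M_{a,d_\gamma})\le\Phi(\gamma),
 \quad\text{with strict inequality if $a$ is not quiet at $\gamma$.}
\end{equation}

Suppose that $c=\max_KW>\val$. Among the points of $K$ where $W=c$, which form a
compact set, choose $\gamma^*$ with minimal $\Phi$. Thus
\begin{equation}\label{eq:extremal}
 \gamma\in K\ \text{ and }\ \Phi(\gamma)<\Phi(\gamma^*)
 \quad\Longrightarrow\quad W(\gamma)<c .
\end{equation}

\emph{Finitely many exits.} Let $R$ be the set of \emph{quiet histories}, defined
inductively. The empty sequence is in $R$. If $r\in R$, $\gamma=\gamma^*M_r$ and
$a$ is quiet at $\gamma$, then $r\,(a,d_\gamma)\in R$. For each class $q$ of
$\approx$ that meets $R$, choose a representative $r_q\in R$. Put
$\gamma_q=\gamma^*M_{r_q}\in K$ and $d_q=d_{\gamma_q}$.

An \emph{exit} is a pair $(q,a)$ such that $a$ is not quiet at $\gamma_q$. Put
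$\gamma_{q,a}=\gamma_qM_{a,d_q}\in K$. By~\eqref{eq:phi} and~\eqref{eq:extremal},
$W(\gamma_{q,a})<c$. There are finitely many exits, so we can choose $c'$ with
$\val<c'<c$ and $W(\gamma_{q,a})<c'$ for all of them. For each exit, choose a
layered strategy $\tau_{q,a}$ such that, for every word $w$, some shadow $N$ of
$(\tau_{q,a},w)$ satisfies $(\gamma_{q,a}N)(F)<c'$.

\emph{A better strategy.} Define $\tau$ as follows. It starts in the class of the
empty sequence, and in a class $q$ it plays $d_q$. If the letter $a$ is quiet at
$\gamma_q$, it goes to the class of $r_q\,(a,d_q)$. Otherwise it switches for good
to $\tau_{q,a}$. This is a layered finite-state strategy. Before the switch, the
generated sequence $u$ consists of tame moves. Since $\approx$ is a congruence,
$u\approx r_q$ for the current class $q$, so $M_{r_q}$ is a $\xi$-twin of $M_u$.

Consider a word $w$. If it causes no switch and ends in class $q$, then $M_{r_q}$
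is a shadow of $(\tau,w)$, and
$(\gamma^*M_{r_q})(F)\le V(\gamma_q)\le\val<c'$. Otherwise $w=w_1aw_2$, where the
letter $a$ causes the switch through an exit $(q,a)$. For every shadow $N$ of
$(\tau_{q,a},w_2)$, the matrix $M_{r_q}M_{a,d_q}N$ is a shadow of $(\tau,w)$, and
it sends $\gamma^*$ to $\gamma_{q,a}N$. For a suitable $N$ this gives $F$ a
probability less than $c'$. Hence $W(\gamma^*)\le c'<c$, a contradiction.

Therefore $W(\delta_0)\le\val$. Since shadows are within $\varepsilon/3$ of the
true matrices, some layered strategy holds every word to $\val+2\varepsilon/3$.

\emph{Rational decisions.} Let $m$ bound the number of non-tame moves of this
strategy. Replace each of its decisions by a nearby rational decision with the same
supports. This preserves tameness. If the change is small, the matrices of a tame
move and of its replacement are both $(\mu_0/2)$-instances of a type of the
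original move. By Lemma~\ref{lem:stable}, the matrix of each maximal tame factor
then changes arbitrarily little, whatever its length. There are at most $m+1$ such
factors and at most $m$ other moves. So the total change can be made smaller than
$\varepsilon/3$, uniformly in $w$.
\end{proof}

\section{The Algorithms}\label{sec:algo}

\subsection{Approximating the Value}\label{sec:approx}

\begin{lemma}\label{lem:eval}
Given a layered finite-state strategy $\tau$ with rational decisions and a rational
$\varepsilon>0$, one can compute $n$ such that
\[
 \sup_w\PP^{w,\tau}(F)\le\max_{|w|<n}\PP^{w,\tau}(F)+\varepsilon .
\]
\end{lemma}
\begin{proof}
No reachable cycle of $\tau$ contains a non-tame move. So the number $m$ of states
of $\tau$ bounds the number of non-tame moves. Take $\approx$ from
Lemma~\ref{lem:regular} with $\xi=\varepsilon/(m+1)$.

Call two words \emph{alike} if they lead to the same state of $\tau$ and generate
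sequences $u_0x_1u_1\cdots x_ku_k$ and $u'_0x_1u'_1\cdots x_ku'_k$ with the same
non-tame moves $x_j$ and with tame factors $u_j\approx u'_j$. Their matrices are
then within $\varepsilon$. Being alike is a right congruence, and we can compute a
bound $n$ on its index. Every class contains a word of length less than $n$.
\end{proof}

We now prove the second part of Theorem~\ref{thm:main}. Compute the lower bounds
$\val_1,\val_2,\dots$ on $\val$. In parallel, enumerate the layered finite-state
strategies with rational decisions, and compute for each one the upper bound of
Lemma~\ref{lem:eval} with precision $\varepsilon/3$. Stop when a lower bound and an
upper bound are within $\varepsilon$. This happens by Lemma~\ref{lem:dist} and
Theorem~\ref{thm:finite}. The strategies that witness the two bounds are
$\varepsilon$-optimal.

\subsection{Deciding Value 1}\label{sec:one}

Approximation detects $\val<1$, but it never certifies $\val=1$. For this we reduce
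the problem to a game without probabilities.

A decision $d$ is \emph{uniform} if each $d(s)$ is uniform on its support. Let
$\Sigma$ be the finite set of moves with uniform decisions. For $e\in\T$, let $L_e$
be the set of nonempty words of tame moves in $\Sigma$ that have, for some choice
of types for their moves, a decomposition tree with root type $e$. This language is
effectively regular.

\begin{definition}[Routes]
A \emph{route} of length $k$ for $u\in\Sigma^*$ is a factorization
$u=u_1\cdots u_k$ together with states $s_1,\dots,s_k$ such that $s_k\notin F$ and,
for each $1\le i\le k$, one of the following holds:
\begin{itemize}
\item $u_i$ is a single move and $M_{u_i}(s_{i-1},s_i)>0$;
\item $u_i\in L_{(U,\tU)}$ for some $(U,\tU)\in\T$ with $U(s_{i-1},s_i)=1$.
\end{itemize}
Here $s_0$ is the initial state. Let $\cost(u)$ be the least length of a route for
$u$, or $\infty$ if there is none.
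\end{definition}

In each round of the \emph{cost game}, the minimizer announces a uniform decision
and the maximizer answers with a letter. This produces an infinite word over
$\Sigma$. The minimizer \emph{bounds the cost} if she has a strategy, and a single
bound $k$, such that all prefixes of all plays have cost at most $k$.

\begin{lemma}\label{lem:cost}
The minimizer bounds the cost if and only if $\val<1$.
\end{lemma}
\begin{proof}
Suppose she bounds the cost by $k$. Her announcements depend only on the previous
letters, so she can play them in $G$. By Lemma~\ref{lem:summary}, each step of a
route has probability at least $\mu_1$. Hence $\val\le1-\mu_1^k$.

Conversely suppose $\val<1$. By Theorem~\ref{thm:finite}, there are $c>0$ and a
layered strategy $\tau$ under which every word ends outside $F$ with probability at
least $c$. Let $m$ bound its number of non-tame moves, and choose $\ell$ with
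$(m+1)\theta_{\mu_0}(\ell)<c$. In the cost game, the minimizer announces the
uniform decisions with the same supports as those of $\tau$. Making a tame move
uniform keeps it tame, and each of its types remains a type.

Fix a word $w$. In $M_{\tau,w}$, replace the matrix of each maximal tame factor by
a summary. The result is a product of at most $k=(m+1)n_\ell+m$ matrices, and it is
at distance less than $c$ from $M_{\tau,w}$. So there is a path through these
matrices, along positive entries, from $s_0$ to a nonfinal state.

A step of this path through the matrix of a move is also possible for the
corresponding uniform move. A step through a gap matrix $\Pi_e$, with $e=(E,\tE)$,
follows an edge of $E^\#$, and the factor replaced by the gap, once made uniform,
lies in $L_{e^\#}$. So the path is a route of length at most $k$. The bound $k$
does not depend on $w$.
\end{proof}

\begin{lemma}\label{lem:mark}
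It is decidable whether the minimizer bounds the cost.
\end{lemma}
\begin{proof}
We follow~\cite{Boj15}. There is a nondeterministic finite automaton over $\Sigma$,
with transitions of weight $0$ or $1$, such that $\cost(u)$ is the least weight of
an accepting run on $u$. It guesses a route, checks its factors with automata for
the languages $L_e$, and pays $1$ at the start of each factor. Let $P$ be its set
of states.

Extend the cost game as follows. After each move $x\in\Sigma$, the minimizer
\emph{marks} a set of transitions labeled $x$. A run is marked if it uses a marked
transition in every round. She wins if
\begin{enumerate}
\item[(i)] every prefix of the play has a marked accepting run, and
\item[(ii)] no infinite marked run has infinite weight.
\end{enumerate}
This condition is $\omega$-regular. By the B\"uchi--Landweber theorem~\cite{BL69},
the winner can be computed and has a winning strategy with finite memory. We show
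that she wins this game exactly when she bounds the cost.

Suppose she bounds the cost by $k$. Let $f(q)$ and $f'(q)$ be the least weights of
runs reaching $q\in P$ before and after the current move. She marks a transition
from $q$ to $q'$ of weight $g$ when $f(q)+g=f'(q')\le k$. Every marked run then has
weight at most $k$, and every accepting run of least weight is marked. So she wins.

Suppose she wins with $n$ memory states. Consider a marked run of weight greater
than $n|P|$. After two of its transitions of weight $1$, the pair consisting of her
memory and the state of the run is the same. By repeating the letters in between
forever, the maximizer violates (ii). So every marked run has weight at most
$n|P|$, and by (i) this bounds the cost.
\end{proof}

The algorithm thus computes $\T$ and the languages $L_e$, solves the game of
Lemma~\ref{lem:mark}, and answers that $\val=1$ exactly when the minimizer loses
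it. This completes the proof of Theorem~\ref{thm:main}. We have not tried to
optimize the complexity.

\section{Games That Are Only Leaktight}\label{sec:negative}

We now show that all three parts of Theorem~\ref{thm:main} fail under the
hypothesis of~\cite{KG16}.

\subsection{Undecidability}

\begin{theorem}\label{thm:undec}
For leaktight half-blind games the value $1$ problem is undecidable, and no
algorithm approximates the value to any given precision. This holds even for
turn-based games with deterministic transitions.
\end{theorem}
\begin{proof}
Deterministic games are leaktight. Indeed pure moves act as functions, and the
image of an idempotent function consists of recurrent states. So iteration never
deletes an edge.

Both problems are undecidable for probabilistic automata with rational
probabilities~\cite{GO10,MHC03}. Given such an automaton, let $n$ be a common
denominator of its probabilities. Choose $g(s,a,\cdot):\mathbb Z_n\to S$ so that
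$g(s,a,i)$, for uniform $i$, has the law of the $a$-successor of $s$. As
in~\cite{CDGH15}, let the maximizer play pairs $(a,i)\in A\times\mathbb Z_n$, let
the minimizer play $b\in\mathbb Z_n$, and let the next state be $g(s,a,i+b)$.

Either player can make $i+b$ uniform given the past, by drawing their own number
uniformly and independently in each round. The state then evolves as in the
automaton. So the value of the game is the value of the automaton. The game and its
turn-based presentation are deterministic.
\end{proof}

\subsection{Complexity of Optimal Strategies}

In the last proof the minimizer only mixes uniformly. One might hope that it is
enough to add such mixtures to the generators of the monoid. The next example shows
that it is not, so trembles must be considered.

\begin{theorem}\label{thm:memory}
There is a leaktight half-blind game with seven states such that
\[
 \val\le\tfrac12<\tfrac{11}{21}\le\val^f .
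\]
Even the monoid generated by the pairs $([a,d],[a,d])$, for all decisions $d$,
contains no leak. The same bounds and the absence of leaks hold for the turn-based
presentation.
\end{theorem}

The idea is to force the minimizer to keep a counter in the probabilities of two
rare actions. The game has a final sink $\top$, a nonfinal sink $\bot$, and five
\emph{live} states: the initial state $0$ and the \emph{storage} states
$y_\dn,y_\up,z_\dn,z_\up$. The actions are $y$, $z$ and \emph{idle}. The letters
are $\dn$, $\up$, \emph{seed} and two \emph{tests} $t_y,t_z$. The transitions from
live states are as follows, and all remaining probability goes to $0$.
\begin{itemize}
\item Under a letter $a\in\{\dn,\up\}$, state $0$ with action $b\in\{y,z\}$ goes to
  $b_a$ with probability $1/2$.
\item Under \emph{seed}, state $0$ goes to $y_\dn$ and to $z_\dn$ with probability
  $1/8$ each, whatever the action.
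\item Under $t_y$, state $0$ with action $y$ goes to $\bot$ with probability
  $1/16$. States $y_\dn$ and $y_\up$ go to $\top$ with probabilities $1/16$ and
  $1/4$. State $z_\up$ goes to $\bot$ with probability $1/8$.
\item Under $t_z$, state $0$ with action $z$ goes to $\top$ with probability
  $1/16$. States $z_\dn$ and $z_\up$ go to $\bot$ with probabilities $1/32$ and
  $1/2$.
\end{itemize}

Suppose that the previous letter was $a\in\{\dn,\up\}$, and that $y_a$ and $z_a$
carry masses $Y/2$ and $Z/2$. Let $Y'$ and $Z'$ be the probabilities that the state
is now $0$ and the minimizer plays $y$ and $z$ respectively. If the maximizer now
plays $\dn$ or $\up$, the new stored masses are $Y'/2$ and $Z'/2$. The letter
\emph{seed} acts as $\dn$ would with $Y'$ and $Z'$ both equal to a quarter of the
mass of $0$, and we count it as a $\dn$. If he plays a test, the masses sent to the
sinks are $1/16$ times the following:
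\begin{equation}\label{eq:tests}
\begin{array}{c|cc|cc}
 \text{previous letter} & t_y\text{ to }\top & t_y\text{ to }\bot
                        & t_z\text{ to }\top & t_z\text{ to }\bot\\ \hline
 \dn & Y/2 & Y'   & Z' & Z/4\\
 \up & 2Y  & Y'+Z & Z' & 4Z
\end{array}
\end{equation}
After a test, all live mass is in state $0$.

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
\emph{There is no leak.} Under every move, each live state can go to $0$, and $0$
is the only live successor of a storage state. Hence, in a product $E$ of at least
two generators, all live states have the same nonempty set $C$ of live successors.
The same is true in the turn-based presentation: the pairs over storage states lead
only to pairs over $0$, which are reached anyway.

Suppose $E$ is idempotent. If no state of $C$ has an edge to a sink, then all
states of $C$ are recurrent and $E^\#=E$. Otherwise no live state is recurrent, and
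all edges of $E^\#$ end in sinks. The latter property is preserved by iteration and
by multiplication on either side. So each element $(U,\tU)$ of the monoid either
has $U=\tU$, or has all its $U$-edges ending in sinks. Neither kind is a leak.

\emph{The value is at most $1/2$.} The minimizer idles when nothing is stored.
After a \emph{seed}, the stored masses correspond to $Y=Z=c$ for some $c$. Until
the next test or \emph{seed}, she maintains $(Y,Z)=(c2^{-n},c4^{-n})$ for a counter
$n$ that starts at $0$. To do so she plays $(Y',Z')=(c2^{-n'},c4^{-n'})$, where
$n'=n+1$ after $\dn$ and $n'=\max(n-1,0)$ after $\up$. This is feasible. The live
mass is constant during this period, $c$ is at most a quarter of it, and state $0$
always carries at least half of it. By~\eqref{eq:tests}, no test sends more mass to
$\top$ than to $\bot$. Hence $\val\le1/2$.

\emph{Finite memory is not enough.} Fix a strategy with a finite set $Q$ of memory
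states, and put $\rho=11/10$. Call a test \emph{profitable} if the mass it sends to
$\top$ is more than $\rho$ times the mass it sends to $\bot$. We claim that, from
every distribution $\pi$ on $\{0\}\times Q$, some test is profitable after some
word $\mathit{seed}\,\dn^n\up^k$.

Suppose not. Along $\mathit{seed}\,\dn^n\up\up\cdots$, let $Y_0=Z_0=1/4$, and let
$Y_j,Z_j$ be the minimizer's probabilities in the $j$-th round after the
\emph{seed}. For $j\le n$, table~\eqref{eq:tests} gives $Y_{j+1}\ge Y_j/(2\rho)$
and $Z_{j+1}\le\rho Z_j/4$. Thus $Y_{n+1}>0$ and
\[
 Z_{n+1}/Y_{n+1}\le(\rho^2/2)^{n+1},
\]
which tends to $0$ with $n$. For $j>n$ the table gives
$Y_{j+1}\ge2Y_j/\rho-Z_j$ and $Z_{j+1}\le4\rho Z_j$. As long as $Z_j\le Y_j/4$,
this implies $Y_{j+1}\ge\frac32Y_j$, and the ratio $Z_j/Y_j$ grows by a factor less
than $3$. So for every $k$ there is an $n$ such that the numbers
$\eta_i=Y_{n+1+i}$ satisfy
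\begin{equation}\label{eq:growth}
 \eta_{i+1}\ge\tfrac32\eta_i>0\qquad\text{for }0\le i<k .
\end{equation}

On the other hand $\eta_i=\pi_nT^if$. Here $\pi_n$ is the distribution on
$S\times Q$ after $\mathit{seed}\,\dn^n$, the matrix $T$ is the stochastic matrix
of the letter $\up$ on $S\times Q$, and $f$ is a fixed column vector. Let
$m=|S\times Q|$. The span of the powers of $T$ has a basis $I,T,\dots,T^{r-1}$ with
$r\le m$. The powers of $T$ are bounded, so their coordinates in this basis are
bounded in absolute value by a constant $\kappa$ that depends only on $T$. For
$k\ge m$, \eqref{eq:growth} then yields
\[
 (3/2)^{k-m}\eta_m\le\eta_k\le\kappa\sum_{i<r}\eta_i\le\kappa m\,\eta_m .
\]
This is false for large $k$, which proves the claim.

For a fixed word ending in a test, the mass sent to $\top$ minus $\rho$ times the
mass sent to $\bot$ is a linear function of $\pi$. By the claim and compactness,
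there is $\zeta>0$ such that, for every $\pi$, some such word makes this quantity at
least $\zeta$. The maximizer concatenates these words, choosing each one for the
current distribution conditioned on being live. Each word absorbs at least a
fraction $\zeta$ of the live mass, and sends at least $\rho$ times as much to
$\top$ as to $\bot$. In the limit all the mass is absorbed, so the probability of
$\top$ tends to at least $\rho/(1+\rho)=11/21$.
\end{proof}

\section*{Conclusion}

With mixed strategies, the leaktight condition gives neither decidability nor
finite memory. Both are restored, and the value becomes computable, once the
condition accounts for trembles inside end components.

We do not claim that this class is maximal. One natural class is left open: the
games whose monoid has no leak when it is generated by the supports of all mixed
decisions, without trembles. Theorem~\ref{thm:memory} shows that finite memory is
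not near-optimal there, but we do not know whether their value $1$ problem is
decidable. The exact complexity of the problem for tremble-leaktight games is also
open.

\end{document}
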